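\documentclass[]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbf K}
\newcommand{\E}{\mathbf E}
\newcommand{\lt}{\widetilde{\lambda_n(c)}}
\begin{document}

\begin{center}
{\large {\bf Sharp bounds and uniform asymptotics for the whole spectrum\\ of the sinc kernel operator.}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 0.5cm

\noindent{\bf Abstract}--- Let $\lambda_n(c)$ be the eigenvalues of the sinc kernel operator with bandwidth $c$. Bonami and Karoui gave an explicit approximation $\lt$ for $c\leq \pi n/2$, and proved it correct up to powers of $n$ and $c$. We show that $\frac12\lt<\lambda_n(c)<2\lt$ for all $n\geq0$ and $c\leq\frac\pi2(n+\frac12)$, and that the constant $2$ is optimal. We then remove all restrictions on $n$ and $c$, and determine both $\lambda_n(c)$ and $1-\lambda_n(c)$ with relative error $O(1/(n+c))$, before, inside and after the plunge region. It follows that the number of eigenvalues above any threshold is known up to an absolute constant. The proofs start from an exact formula for $(1-\lambda_n(c))/\lambda_n(c)$ in terms of the prolate differential equation on the imaginary axis.

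\section{Introduction}

For $c>0$, consider on $L^2([-1,1])$ the operators
$$\mathcal F_cf(x)=\int_{-1}^1e^{icxy}f(y)\,dy,\qquad \mathcal Q_cf(x)=\int_{-1}^1\frac{\sin c(x-y)}{\pi(x-y)}f(y)\,dy,$$
$$\mathcal L_cf=-\big((1-x^2)f'\big)'+c^2x^2f.$$
Their common eigenfunctions are the Prolate Spheroidal Wave Functions (PSWFs) $\psi_n$, $n\geq 0$, see \cite{SP}. The respective eigenvalues $\mu_n(c)$, $\lambda_n(c)$ and $\chi_n(c)$ satisfy
$$\lambda_n=\frac c{2\pi}|\mu_n|^2,\qquad 1>\lambda_0>\lambda_1>\cdots>0,\qquad \chi_n\geq n(n+1).$$
The function $\psi_n$ is real, has the parity of $n$, and has $n$ zeros in $(-1,1)$. It extends to an element of the Paley--Wiener space $B_c$. Throughout, we write $N=n+\frac12$.

The behaviour of $\lambda_n(c)$ is classical when one parameter is frozen. Widom \cite{Widom} treated fixed $c$, and Fuchs \cite{Fuchs} fixed $n$. Landau and Widom \cite{LW} treated a fixed level $\lambda_n\approx\varepsilon$, which lies in the plunge region around $n=2c/\pi$. Finer formulas had been derived formally by Slepian \cite{Slepian}, see also \cite{CM}.

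Estimates that are uniform in both parameters are harder to obtain. Let $\K,\E$ be the complete elliptic integrals and $\Phi$ the inverse of $t\mapsto t/\E(t)$. Bonami and Karoui \cite{BK} introduced
\begin{equation}\label{tilde}
\lt=\frac12\exp\left(-\frac{\pi^2N}{2}\int_{\Phi(\frac{2c}{\pi N})}^1\frac{dt}{t\,\E(t)^2}\right).
\end{equation}
Their main theorem states that, for $n\geq3$ and $c\leq\pi n/2$, the ratio $\lambda_n(c)/\lt$ and its inverse are at most $\delta_1n^{\delta_2}(1+1/c)^{\delta_3}$, with $\delta_2\approx200$. They observed numerically that the approximation is much better than this.

Later work concerns mostly the rest of the spectrum. Explicit one-sided bounds are given in \cite{BJK,KRD}. Before the plunge, Kulikov \cite{Kulikov} found the order of magnitude of $\ln(1-\lambda_n(c))$ when $2c/\pi-n\gtrsim\ln^2c$, see also \cite{KL}. Building on \cite{BDIK}, Azimifard \cite{Az} computed the number of eigenvalues above $\varepsilon$ with an error $O(\ln c+|T|)$, where $T=\frac12\ln\frac{1-\varepsilon}\varepsilon$, in the ranges $3\leq T\lesssim\ln c$ and $3\leq -T\lesssim c^{1/3}$. After the plunge, the estimate used in these recent papers is still that of \cite{BK}, with its error $O(\ln n)$ in the exponent. Our first result removes this error.

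\begin{theorem}\label{T1}
For all $n\geq0$ and $0<c\leq\frac\pi2(n+\frac12)$,
$$\frac12\,\lt<\lambda_n(c)<2\,\lt.$$
The constant $2$ cannot be replaced by a smaller one.
\end{theorem}

To cover all $n$ and $c$, we define for $E\geq0$
$$I(E)=\frac2\pi\int_0^{\min(1,\sqrt E/c)}\sqrt{\frac{E-c^2x^2}{1-x^2}}\,dx,\qquad S(E)=\int_0^\infty\left(\sqrt{\frac{E+c^2y^2}{1+y^2}}-c\right)dy.$$
Let $E_n$ be the solution of $I(E_n)=N$, and put $S_n=S(E_n)$. In the range of Theorem \ref{T1} one has $e^{-2S_n}=2\lt$. We prove in Theorem \ref{T2} that
$$\left|\ln\frac{1-\lambda_n(c)}{\lambda_n(c)}-2S_n\right|<1\qquad\mbox{for all }n\geq3,\ c>0,$$
and that the left hand side tends to $0$ as $n\to\infty$, uniformly in $c$. In Theorem \ref{T3}, corrections involving the Gamma function reduce the error to $O(1/(n+c))$ for all $n$ and $c$. As consequences, we count the eigenvalues above any $\varepsilon\in(0,1)$ with an error $O(1)$, and we prove Slepian's transition formula with a remainder.

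The method of \cite{BK} integrates an approximation of $\partial_c\ln\lambda_n(c)$. We work instead at fixed $c$, and express $\lambda_n$ exactly in terms of $\chi_n$ through an equation without turning points. Several of our tools are classical. Liouville transformations of the prolate equation to Bessel, Whittaker and Weber equations go back to \cite{Miles,Dunster}, and are used in \cite{BK2}. Here we control their error terms uniformly by viewing them as conformal maps between nested polygons. The prolate equation on the imaginary axis is studied, for another purpose, in \cite{RJT}. Lemma \ref{var} is a variational form of the known relation between transmission coefficients and the diagonal Green function, see for instance \cite{KV}.

The paper has the following plan. Section 2 locates the eigenvalues $\chi_n(c)$. Section 3 contains the exact formula and the proofs of the three theorems. Section 4 gives the consequences for the distribution of the $\lambda_n(c)$. The constants implied by $O$, $\lesssim$ and $\asymp$ are absolute, except in asymptotics with respect to the variable of a differential equation. Standard formulas for special functions are taken from \cite{DLMF}.

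\section{Estimates of the eigenvalues $\chi_n(c)$}

\subsection{The functions $I$ and $S$}

Put $M=\max(c,\sqrt E)$ and $k=\min(c,\sqrt E)/M$. We write $\K,\E$ for the elliptic integrals of modulus $k$, and $\K^*,\E^*$ for those of modulus $\sqrt{1-k^2}$. We have $I(0)=0$, $I(c^2)=2c/\pi$, $S(0)=-c$, $S(c^2)=0$, and
\begin{equation}\label{der}
I'(E)=\frac{\K}{\pi M},\qquad S'(E)=\frac{\K^*}{2M},\qquad \K,\K^*\geq\frac\pi2,\qquad \K^*\leq\frac{\pi}{2\sqrt k}.
\end{equation}
The last inequality holds because $\pi/(2\K^*)$ is the arithmetic-geometric mean of $1$ and $k$. The function $S$ is concave. The function $I$ is convex on $[0,c^2]$ and concave on $[c^2,\infty)$. Moreover,
\begin{align}
&I=\frac2\pi\sqrt E\,\E\leq\sqrt{E-c^2/2},\qquad S=\sqrt E\,(\K^*-\E^*)&&\mbox{if }E\geq c^2,\label{above}\\
&\frac E{2c}\leq I\leq\frac{2E}{\pi c},\qquad |S|\geq\frac\pi4c(1-k^2),\qquad S'\leq\frac\pi{4\sqrt E}&&\mbox{if }E\leq c^2.\label{below}
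\end{align}
When $k$ is bounded below and $d=1-k^2$, the expansions of $\K$ and $\K^*$ give
\begin{equation}\label{near}
\begin{gathered}
|S|=\frac\pi4cd\,(1+O(d))\asymp cd,\qquad \Big|I-\frac{2c}\pi\Big|\lesssim cd\ln\frac2d,\\
\K\asymp\ln\frac2d,\qquad \frac{\pi\K}{\K^*}=\ln\frac{16}d+O(d).
\end{gathered}
\end{equation}

Suppose that $c\leq\pi N/2$, that is, $E_n\geq c^2$. Then $k=\Phi(2c/\pi N)$ at $E=E_n$, and $2S_n=\pi N(\K^*-\E^*)/\E$. Legendre's relation
\begin{equation}\label{leg}
\K(\K^*-\E^*)=\E\K^*-\pi/2
\end{equation}
shows that $(\K^*-\E^*)/\E$ has derivative $-\pi/(2k\E^2)$ in $k$. Hence $e^{-2S_n}=2\lt$. The derivative of $S_n/N-\ln(N/c)$ in $k$ is $(\K\E-\pi^2/4)/(k\E^2)$, which is nonnegative by the Cauchy--Schwarz inequality. The limits at $k=0$ and $k=1$ then give
\begin{equation}\label{widom}
\left(\frac{2c}{\pi N}\right)^{2N}\leq e^{-2S_n}\leq\left(\frac{ec}{4N}\right)^{2N}.
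\end{equation}

Next, taking the continuous argument that vanishes at $a=0$, let
$$\rho(a)=\arg\Gamma(\tfrac12+ia)-a\ln|a|+a,\qquad \rho(0)=0.$$

\begin{lemma}\label{rho}
The function $\rho$ is odd, and for $a>0$,
$$0<\rho(a)\leq\min\Big(\frac14,\frac1{8a}\Big),\qquad \rho(a)\geq\frac1{24a}\Big(1-\frac1{4a}\Big).$$
\end{lemma}
\begin{proof}
By Euler's product, $\rho(a)=\sum_{j\geq0}\big(\int_j^{j+1}\arctan\frac as\,ds-\arctan\frac a{j+1/2}\big)$. The remainder formula for the midpoint rule gives
$$\rho(a)=\int_0^\infty {\rm dist}(s,\mathbb Z)^2f(s)\,ds,\qquad f(s)=\frac{as}{(a^2+s^2)^2}.$$
Bounding the squared distance by $\min(s^2,\frac14)$ yields $\rho(a)\leq\frac a2\ln(1+\frac1{4a^2})$, which implies the upper bounds. The primitive of ${\rm dist}(s,\mathbb Z)^2-\frac1{12}$ that vanishes at $0$ is bounded by $1/(36\sqrt3)$. Since $\int f=1/(2a)$ and $\int|f'|=3\sqrt3/(8a^2)$, an integration by parts gives the lower bound.
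\end{proof}

We denote by $E_n^\sharp$ any solution of
\begin{equation}\label{quant}
I(E)-\frac2\pi\rho\Big(\frac{S(E)}\pi\Big)=N
\end{equation}
that lies on the same side of $c^2$ as $E_n$, with $E_n^\sharp=c^2$ if $E_n=c^2$. By Lemma \ref{rho} and the intermediate value theorem, such a solution exists, and $E_n$ lies between $c^2$ and $E_n^\sharp$. Let $S_n^\sharp$ and $k^\sharp$ be the values of $S$ and $k$ at $E_n^\sharp$. Since $dS/dI=\pi\K^*/(2\K)$ is a decreasing function of $k$,
\begin{equation}\label{sharp}
|I(E_n^\sharp)-N|\leq\frac1{2\pi},\qquad |S_n^\sharp-S_n|\leq\min\Big(\frac14,\frac\pi{8|S_n^\sharp|}\Big)\frac{\K^*}{\K}(k^\sharp).
\end{equation}
Note also that $\K^*/\K\leq k^{-1/2}$ by \eqref{der}.

\subsection{Three comparison equations}

The function $v=\sqrt{|1-x^2|}\,\psi_n$ solves, with $\chi=\chi_n$,
\begin{equation}\label{P}
v''+\left(\frac{\chi-c^2x^2}{1-x^2}+\frac1{(1-x^2)^2}\right)v=0.
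\end{equation}
Let $\{\zeta,x\}=(\zeta''/\zeta')'-\frac12(\zeta''/\zeta')^2$ be the Schwarzian derivative. If $u''+Qu=0$, then $\zeta'^{-1/2}u(\zeta(x))$ solves the same type of equation with potential $\zeta'^2Q(\zeta)+\frac12\{\zeta,x\}$.

For $E>0$, put $L=\frac\pi2I(E)$ and consider, on the upper half-plane $\C^+$,
$$Z(z)=\int_0^z\sqrt{\frac{E-c^2s^2}{1-s^2}}\,ds,\qquad Z'(0)>0.$$
Evaluation on the imaginary axis shows that $Z(z)=cz+iS(E)+o(1)$ at infinity. So $Z$ is the Schwarz--Christoffel map of $\C^+$ onto the polygon $\Omega$ lying above the step function that equals $0$ on $(-L,L)$ and $S(E)$ elsewhere.

We use Koebe's distortion theorem and the following bounds of Koebe and Kraus--Nehari, see \cite{Duren}. If $f$ is univalent in the unit disc and $f(0)=0$, then
\begin{equation}\label{univ}
\left|\frac{zf'(z)}{f(z)}\right|\leq\frac{1+|z|}{1-|z|},\qquad |\{f,z\}|\leq\frac6{(1-|z|^2)^2}.
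\end{equation}
Finally, we put $\mathcal D=\C\setminus\{x\in\R:|x|\geq1\}$.

The first comparison, with Legendre's equation, is useful for small $c/n$. It refines in that range the bounds on $\chi_n$ of \cite{Osipov,BK2}.

\begin{proposition}\label{PL}
If $q=c^2/E_n\leq\frac12$, then $\displaystyle-\frac q2\leq\chi_n+\frac14-E_n\leq\frac{3q}{4(1-q)}$.
\end{proposition}
\begin{proof}
Take $E=E_n$, $R=1-q\cos^2\theta$ and $\sigma(\theta)=N^{-1}\sqrt E\int_0^\theta\sqrt R$. Then $\sigma$ maps $[0,\pi]$ onto itself. The function $\sqrt{\sin\theta}\,\psi_n(\cos\theta)$ solves the equation with potential $\chi_n+\frac14-c^2\cos^2\theta+\frac1{4\sin^2\theta}$. If $P_n$ is the Legendre polynomial, then $\sigma'^{-1/2}\sqrt{\sin\sigma}\,P_n(\cos\sigma)$ solves the same equation with $\chi_n+\frac14$ replaced by $E+\Delta$, where
$$\Delta=\frac14\left(\frac{\sigma'^2}{\sin^2\sigma}-\frac1{\sin^2\theta}\right)+\frac12\{\sigma,\theta\}.$$
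So $\mathcal L_c+\frac14-\Delta$ has a bounded eigenfunction with $n$ zeros and eigenvalue $E$. By the min-max principle, $\inf\Delta\leq\chi_n+\frac14-E\leq\sup\Delta$.

With $u=\cos^2\theta$ we have
$$\frac12\{\sigma,\theta\}=\frac{q(2u-1)}{2R}-\frac{5q^2u(1-u)}{4R^2}\in\Big[-\frac q2,\frac q{2(1-q)}\Big].$$
Indeed, the lower bound amounts to $2R(2-q)\geq5q(1-u)$, and $R\geq1-u$.

It remains to show that the parenthesis in $\Delta$ lies in $[0,q/(1-q)]$. The half-strip $N\arcsin(\C^+)$ is contained in $\Omega$. By reflection, $Z^{-1}(N\arcsin z)$ is therefore a holomorphic self-map of $\mathcal D$, and it sends $\cos\sigma$ to $\cos\theta$. The hyperbolic metric of $\mathcal D$ is proportional to $dx/(1-x^2)$ on $(-1,1)$, so the Schwarz--Pick lemma gives $\sigma'/\sin\sigma\geq1/\sin\theta$.

For the upper bound we may assume $\theta\leq\pi/2$, by symmetry. There $\sigma$ is convex, so $\sigma\leq\theta$ and $\sin\sigma=\int_0^\theta\sigma'\cos\sigma\geq\sigma'(0)\sin\theta$. Hence
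$$\frac{\sigma'^2}{\sin^2\sigma}\leq\frac R{(1-q)\sin^2\theta}=\frac1{\sin^2\theta}+\frac q{1-q}.\qedhere$$
\end{proof}

The second comparison, with Coulomb's equation, holds for all $n$ and $c$. It takes place on $(1,\infty)$ and relies on the following known fact, which we prove for completeness.

\begin{lemma}\label{zeros}
The $j$-th zero $x_j$ of $\psi_n$ in $(1,\infty)$ satisfies $cx_j-n\pi/2=j\pi+o(1)$ as $j\to\infty$.
\end{lemma}
\begin{proof}
All zeros of $\psi_n$ are real. Indeed, if $z_0$ were a non-real zero, then $f=\psi_n(x)(1-x^2)/((x-z_0)(x-\bar z_0))$ would belong to $B_c$. The identity $\int_{-1}^1\psi_nf=\lambda_n\int_\R\psi_nf$ would give $(1-\lambda_n)\int_{|x|<1}\psi_nf=\lambda_n\int_{|x|>1}\psi_nf$, and the two sides have opposite signs. By the differential equation, the zeros are simple and $\psi_n(1)\neq0$.

Integrating by parts in $\mu_n\psi_n=\mathcal F_c\psi_n$, we find that $z\psi_n(z)$ is a constant multiple of $\sin(cz-n\pi/2)+O(e^{c|{\rm Im}\,z|}/|z|)$. Apply Rouch\'e's theorem on the square centred at $0$ with half-side $r$, where $cr=n\pi/2+(j+\frac12)\pi$ and $j$ is large. It shows that $\psi_n$ has $n+2j$ zeros in the square, hence $j$ zeros in $(1,r)$.
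\end{proof}

\begin{proposition}\label{PC}
For all $n\geq0$ and $c>0$,
$$E_n^\sharp-\tfrac12\leq\chi_n\leq E_n^\sharp\quad\mbox{if }E_n\geq c^2,\qquad E_n^\sharp-1\leq\chi_n\leq E_n^\sharp+\tfrac12\quad\mbox{if }E_n<c^2.$$
\end{proposition}
\begin{proof}
Take $E=E_n^\sharp$ and $a=S(E)/\pi$. The function
$$Y(\zeta)=Z(1)+\int_0^\zeta\sqrt{1-2a/s}\,ds$$
maps $\C^+$ onto the polygon $\Omega'$ lying above the step function that equals $0$ on $(-\infty,L)$ and $S(E)$ on $(L,\infty)$. The right halves of $\Omega$ and $\Omega'$ coincide. By reflection, $\zeta=Y^{-1}\circ Z$ is univalent in the half-plane ${\rm Re}\,x>0$. It is increasing on $(0,\infty)$, and $\zeta(1)=0$.

The function $u(\zeta)=\sqrt\zeta\,e^{-i\zeta}\,{}_1F_1(\frac12-ia;1;2i\zeta)$ is real and solves $u''+(1-\frac{2a}\zeta+\frac1{4\zeta^2})u=0$. So $\tilde v=\zeta'^{-1/2}u(\zeta)$ solves \eqref{P} on $(1,\infty)$ with $\chi$ replaced by $E-\alpha(x)$, where
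$$\alpha(x)=(x^2-1)\left(\frac{\zeta'^2}{4\zeta^2}+\frac12\{\zeta,x\}\right)-\frac1{x^2-1}.$$

{\sl Bounds on $\alpha$ when $E\geq c^2$.} Here $\Omega\subset\Omega'$, so $\zeta$ is defined on all of $\C^+$. The harmonic function $\arg\zeta'=\arg Z'-\arg Y'(\zeta)$ is bounded. Its boundary values vanish on $(-1,\infty)$. They lie in $[-\pi,0]$ on $(-\infty,-1)$, since there $\arg Z'\in\{0,-\pi/2\}$ and $\arg Y'\in[0,\pi/2]$. Poisson's formula gives
$$g(x):=-\frac{\zeta''}{\zeta'}(x)=\int_1^\infty\frac{\gamma(t)}{(x+t)^2}\,dt,\qquad 0\leq\gamma\leq1.$$
Put $b=1/(x+1)$ and $\ell=1/(x-1)$. With the variable $s=1/(x+t)$, we have $g=\int_0^b\gamma\,ds\leq b$ and $-g'=2\int_0^bs\gamma\,ds\in[g^2,2bg-g^2]$. Hence
$$0\leq\tfrac12\{\zeta,x\}\leq bg-\tfrac34g^2.$$
For $1\leq t\leq x$, the ratio $\zeta'(t)/\zeta'(x)=\exp\int_t^xg$ lies between $1+(x-t)g(x)$ and $(x+1)/2$. Integrating in $t$, we get
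$$\frac2{x^2-1}\leq\frac{\zeta'}\zeta\leq\frac\ell{1+g/(2\ell)}.$$
The lower bounds give $\alpha\geq0$. The upper bounds, with $(1+s)^{-2}\leq1-2s+3s^2$ and $\ell\geq b$, give
$$\frac{\zeta'^2}{4\zeta^2}+\frac12\{\zeta,x\}\leq\frac{\ell^2}4+\frac34bg-\frac9{16}g^2\leq\frac{\ell^2+b^2}4.$$
This means that $\alpha\leq\frac12$.

{\sl Bounds on $\alpha$ when $E<c^2$.} Now $\Omega'\subset\Omega$, so the inverse function $x(\zeta)$ maps $\C^+$ into itself and is real on $[0,\infty)$. By Nevanlinna's representation,
$$x'(\zeta)=A+\int_{-\infty}^0\frac{d\mu(t)}{(\zeta-t)^2},\qquad A\geq0,\quad \mu\geq0.$$
Thus $x''\leq0$ and, by the Cauchy--Schwarz inequality, $\{x,\zeta\}\geq0$. So $\zeta$ is convex on $[1,\infty)$ and $\{\zeta,x\}\leq0$. Together with \eqref{univ}, transferred to the right half-plane, this gives
$$\frac1{x-1}\leq\frac{\zeta'}\zeta\leq\frac{2x}{x^2-1},\qquad -\frac3{2x^2}\leq\{\zeta,x\}\leq0.$$
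It follows that $-\frac12\leq\alpha\leq1$.

{\sl Comparison of the phases.} At infinity, $u$ is a constant multiple of $\sin\phi+o(1)$, where
$$\phi=\zeta-a\ln2\zeta+\frac\pi4+\arg\Gamma(\tfrac12+ia).$$
At the $j$-th positive zero of $u$ we have $\phi=j\pi+o(1)$. This holds for $a=0$, where $u=\sqrt\zeta J_0(\zeta)$, and hence for all $a$ by continuity. Now
$${\rm Re}\,Y(\zeta)=L+\zeta-a\ln2\zeta+a\ln|a|-a+o(1),\qquad {\rm Re}\,Z(x)=cx+o(1).$$
So $\phi=cx-L+\rho(a)+\pi/4+o(1)$, which is $cx-n\pi/2+o(1)$ by \eqref{quant}.

Let $Q,\tilde Q$ be the potentials in the equations of $v,\tilde v$. Define Pr\"ufer angles by $\tan\vartheta=cv/v'$ and $\vartheta(1)=0$, and likewise $\tilde\vartheta$. Then $\vartheta'=c+c^{-1}(Q-c^2)\sin^2\vartheta$, and both $Q-c^2$ and $\tilde Q-c^2$ are integrable at infinity. By Lemma \ref{zeros} and the previous computation, both angles are $cx-n\pi/2+o(1)$.

Suppose that $\chi_n<E-\sup\alpha$, so that $Q>\tilde Q$. Near $x=1$, both solutions are $\sqrt{x-1}$ times a non-vanishing analytic function, so their Wronskian tends to $0$. It follows that $\vartheta>\tilde\vartheta$ just to the right of $1$. Since
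$$(\vartheta-\tilde\vartheta)'\geq-c^{-1}|Q-c^2|\,|\vartheta-\tilde\vartheta|,$$
the difference has a positive limit at infinity. This is a contradiction. The inequality $\chi_n>E-\inf\alpha$ is excluded in the same way.
\end{proof}

The third comparison, with Weber's equation, is useful for small $n/c$. Take $E=E_n<c^2$, so that $L=\pi N/2$. The function $X(\xi)=\int_0^\xi\sqrt{2N-s^2}\,ds$ maps $\C^+$ onto the complement of the half-strip $\{|{\rm Re}\,z|\leq L,\ {\rm Im}\,z\leq0\}$, and this complement contains $\Omega$. So $\xi=X^{-1}\circ Z$ extends to an odd univalent function on $\mathcal D$.

If $u''+(2N-\xi^2)u=0$, then $\xi'^{-1/2}u(\xi)$ solves \eqref{P} with $\chi$ replaced by $E_n-\beta(x)$, where
$$\beta(x)=\frac1{1-x^2}-\frac{1-x^2}2\{\xi,x\}.$$
By \eqref{univ}, $|\{\xi,x\}|\leq6\,{\rm dist}(x,\partial\mathcal D)^{-2}$. So $\beta$ is bounded by an absolute constant for $|x|\leq\frac34$ and on the imaginary axis. Since $\beta$ is even and holomorphic,
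\begin{equation}\label{beta}
|\beta(0)|\leq4,\qquad |\beta(x)-\beta(0)|\lesssim\min(1,|x|^2)\quad\mbox{for }x\in[-\tfrac12,\tfrac12]\cup i\R.
\end{equation}

\begin{proposition}\label{PW}
There is an absolute constant $\epsilon_0\in(0,\frac12)$ such that, if $E_n\leq\epsilon_0c^2$, then $\chi_n=E_n-\beta(0)+O(N/c)$.
\end{proposition}
\begin{proof}
By \eqref{below}, $N\leq\epsilon_0c$, so $c$ is large when $\epsilon_0$ is small. Also $\xi'(0)^2=E_n/(2N)\asymp c$. By Koebe's theorem, $\xi'\asymp\sqrt c$ and $|\xi''|\lesssim\sqrt c$ on $[-\frac12,\frac12]$.

Let $h_n$ be the normalized Hermite function. Fix a smooth function $\varphi$, supported in $[-\frac12,\frac12]$ and equal to $1$ on $[-\frac14,\frac14]$, and put
$$f=\varphi\,(1-x^2)^{-1/2}\,\xi'^{-1/2}h_n(\xi).$$
Mehler's formula with parameter $\frac12$ gives $h_n(\xi)^2\leq2^ne^{-\xi^2/3}$, and $h_n'=\sqrt{2n}\,h_{n-1}-\xi h_n$. So, for $\epsilon_0$ small, $h_n$ and $h_n'$ are exponentially small in $c$ for $|\xi|\geq\xi(\frac14)$. Consequently $\|f\|_2\asymp c^{-1/2}$, and
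$$(\mathcal L_c-E_n+\beta(0))f=(\beta(0)-\beta)f$$
up to an exponentially small term. By \eqref{beta} and $\|\xi^2h_n\|_2\lesssim N$, the right hand side has norm $O(N/c)\|f\|_2$. Hence $\chi_l=E_n-\beta(0)+O(N/c)$ for some $l$.

Proposition \ref{PC} gives $E_l^\sharp=E_n+O(1)$, so $I(E_l^\sharp)=N+O(1/c)$ by \eqref{der}. By \eqref{sharp}, this forces $l=n$ when $\epsilon_0$ is small.
\end{proof}

\section{Sharp estimates of the eigenvalues $\lambda_n(c)$}

We state our results for
$$G_n=\ln\frac{1-\lambda_n(c)}{\lambda_n(c)}.$$
A bounded additive error in $G_n$ gives a relative error of the same order in both $\lambda_n(c)$ and $1-\lambda_n(c)$.

\begin{theorem}\label{T2}
For all $n\geq0$ and $c>0$, we have $G_n=2S_n+\mathcal E$ with
$$|\mathcal E|\lesssim\frac1N+\frac1{\ln(n+2)+|N-2c/\pi|}.$$
Moreover, $|\mathcal E|<1$ for all $n\geq3$ and $c>0$.
\end{theorem}

\begin{theorem}\label{T3}
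For all $n\geq0$ and $c>0$,
\begin{equation}\label{main1}
G_n=2S_n^\sharp+O(1/N).
\end{equation}
If $N\leq c/\pi$, then
\begin{equation}\label{main2}
G_n=2S_n+s_n+O(1/c),\qquad s_n=\ln\frac{\sqrt{2\pi}\,(N/e)^N}{n!}.
\end{equation}
\end{theorem}

For every $n$ and $c$, one of these two formulas has an error $O(1/(n+c))$. They contain Widom's formula for fixed $c$ and Fuchs' formula for fixed $n$. In the range of Theorem \ref{T1}, Theorem \ref{T2} gives
\begin{equation}\label{ratio}
\frac{\lambda_n(c)}{\lt}=\frac2{1+2\lt}\left(1+O\Big(\frac1{\ln(n+2)}\Big)\right).
\end{equation}
So, for a given large $n$, the best constants in Theorem \ref{T1} are $1+o(1)$ and $2-o(1)$. We do not claim that $\frac12$ is the best lower constant valid for all $n$.

\medskip
\noindent{\bf Sketch of the proofs.} In the first step, we identify $e^{G_n}$ with a connection coefficient of \eqref{P} on the imaginary axis. In the second step, a minimum principle bounds this coefficient from both sides in terms of $S(\chi_n+\frac14)$. In the last two steps we insert the estimates of $\chi_n$ from Section 2, first with explicit constants and then asymptotically.

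\medskip
\noindent{\bf First step: an exact formula.}
\smallskip

Let $V$ be continuous and positive on $\R$, with $V=c^2+O(y^{-2})$ at infinity. The equation $v''=Vv$ has positive solutions $v_\pm\sim e^{\mp cy}$ as $y\to\pm\infty$. We define $D(V)$ by
$$v_+(y)\sim D(V)\,e^{-cy},\qquad y\to-\infty.$$
For $x=iy$, equation \eqref{P} becomes $v''=V_\chi v$, where
$$V_\chi=(\chi+c^2y^2)w+w^2,\qquad w=\frac1{1+y^2}.$$

\begin{proposition}\label{exact}
For all $n\geq0$ and $c>0$, $\ \displaystyle\frac{1-\lambda_n(c)}{\lambda_n(c)}=D(V_{\chi_n})$.
\end{proposition}
\begin{proof}
We drop the index $n$. For $z\in\C^+$, put
$$F(z)=\int_{-1}^1\frac{e^{ic(z-s)}}{z-s}\psi(s)\,ds=-ic\bar\mu\int_1^\infty e^{iczt}\psi(t)\,dt.$$
The second form follows from $e^{icu}/u=-ic\int_1^\infty e^{ictu}dt$ for $u\in\C^+$. The operator $\mathcal L_c$ acts on $e^{iczt}$ in the same way in $z$ and in $t$, and $1-t^2$ vanishes at $t=1$. Integration by parts therefore gives $\mathcal L_cF=\chi F$. In particular $F$ extends to $\mathcal D$ through $(-1,1)$.

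On this interval, Plemelj's formula gives ${\rm Im}\,F=\pi\mathcal Q_c\psi-\pi\psi=-\pi(1-\lambda)\psi$. Hence
$$F(z)-\overline{F(\bar z)}=-2\pi i(1-\lambda)\psi(z),\qquad z\in\mathcal D.$$
As $y\to+\infty$, the second form of $F$ and the relation $\mu\psi=\mathcal F_c\psi$ give
$$F(iy)\sim-i\bar\mu\psi(1)\frac{e^{-cy}}y,\qquad \psi(-iy)\sim\frac{\psi(1)}{c\mu}\frac{e^{cy}}y.$$
Thus $\sqrt{1+y^2}\,F(iy)=-i\bar\mu\psi(1)v_+(y)$, and $F(-iy)\sim-2\pi i(1-\lambda)\psi(-iy)$. We obtain $D(V_\chi)=2\pi(1-\lambda)/(c|\mu|^2)=(1-\lambda)/\lambda$.
\end{proof}

\noindent{\bf Second step: bounds for $D$.}

\begin{lemma}\label{var}
We have
$$\ln D(V)=\min_r\int_\R\left(\frac{r'^2+Vr^2+r^{-2}}2-c\right)dy,$$
where $r>0$ and $r-c^{-1/2}\in H^1(\R)$. The minimizer $r_0$ satisfies $r_0(y)^{-2}\geq\frac12\inf_{|t|\geq|y|}\sqrt{V(t)}$.
\end{lemma}
\begin{proof}
The functions $p_\pm=\mp v_\pm'/v_\pm$ are positive, equal $c+O(y^{-2})$ at both ends, and satisfy $p_\pm'=\pm(p_\pm^2-V)$. Since the Wronskian of $v_\pm$ is constant, $\int(p_+-c)=\int(p_--c)=\ln D(V)$.

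Put $r_0^{-2}=(p_++p_-)/2$. Then $r_0'/r_0=(p_--p_+)/2$ and $r_0''=Vr_0-r_0^{-3}$. This is the Euler equation of the functional, which is convex. So $r_0$ is the minimizer. Integrating by parts, the minimum is $\int(r_0^{-2}-c)=\ln D(V)$.

Finally, if $p_+(y)<\inf_{t\geq y}\sqrt{V(t)}$, then $p_+$ decreases on $[y,\infty)$ and cannot tend to $c$. The same argument applies to $p_-$ on $(-\infty,y]$.
\end{proof}

\begin{lemma}\label{two}
For all $E>0$,
\begin{equation}\label{up}
2S(\chi_n+\tfrac14)\leq G_n\leq2S(E)+2S'(E)(\chi_n+\tfrac14-E)+\frac5{12\sqrt E}+\frac c{12E}.
\end{equation}
\end{lemma}
\begin{proof}
For $\frac12\leq\tau\leq1$ let $h=(1-\tau)yw$. Integration by parts gives $\int r'^2=\int(r'-hr)^2-\int(h'+h^2)r^2$, and
$$U:=V_{\chi_n}-h'-h^2=w\big(c^2y^2+\chi_n+\tau(1-\tau)+\tau^2w\big).$$
Since $Ur^2+r^{-2}\geq2\sqrt U$, Proposition \ref{exact} and Lemma \ref{var} imply
\begin{equation}\label{low}
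G_n\geq\int_\R(\sqrt U-c)\,dy.
\end{equation}
The choice $\tau=\frac12$ gives the lower bound in \eqref{up}.

For the upper bound, keep $\tau=\frac12$ and take $r=P^{-1/2}$, where $P^2=w(E+c^2y^2)$. Then $\int_\R w/P=4S'(E)$, and the functional equals
$$2S(E)+2S'(E)(\chi_n+\tfrac14-E)+\frac14\int_0^\infty\left(w^2+\frac{c^4y^2}{(E+c^2y^2)^2}\right)\frac{dy}P.$$
For the first term of the integrand use $P\geq\sqrt{wE}$, and for the second use $w^{-1/2}\leq1+y$. The last integral is then at most $\frac1{\sqrt E}+\frac c{3E}+\frac2{3\sqrt E}$.
\end{proof}

The optimal constant in Theorem \ref{T1} requires a finer use of \eqref{low}. For $0<k\leq1$, let $m=m(k)$ be the mean of $w$ with respect to the measure $dy/\sqrt{(1+y^2)(1+k^2y^2)}$ on $(0,\infty)$. This measure has total mass $\K^*$.

\begin{lemma}\label{fine}
We have $\K^*-\E^*=(1-k^2)(1-m)\K^*$ and $m\geq\sqrt k\,(1-m)$. Moreover, let $E\geq\max(c^2,1)$, $k=c/\sqrt E$, $0\leq t\leq1$ and $\kappa=(1+t)/4$. If $\chi_n\geq E-\kappa$, then
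\begin{equation}\label{low2}
G_n\geq2S(E)+\frac{\kappa\K^*}{\sqrt E}\left(m-t(1-m)-\kappa\,\frac{m+t^2(1-m)}{4E-2}\right).
\end{equation}
\end{lemma}
\begin{proof}
The identity follows from the substitution $y=\tan\phi$. The substitution $y\mapsto1/(ky)$ shows that $m=-k\,\partial_k\ln\K^*$. Landen's identity $\K^*(k)=\frac2{1+k}\K^*(k_1)$, with $k_1=\frac{2\sqrt k}{1+k}$, then gives
$$m(k)=\frac k{1+k}+\frac{1-k}{2(1+k)}\,m(k_1).$$
Hence $m(k)\geq k/(1+k)$. Using this bound for $m(k_1)$, we get $m(k)\geq\sqrt k/(1+\sqrt k)$.

Now take $\tau=2\kappa$ in \eqref{low}. Then $U\geq w(A+B)$, with $A=E+c^2y^2$ and $B=\kappa(w-t(1-w))\geq-\frac12$. We have
$$\sqrt{A+B}=\sqrt A+\frac1{2\sqrt A}\left(B-\frac{B^2}{(\sqrt A+\sqrt{A+B})^2}\right).$$
The last denominator is at least $4E-2$, and $B^2\leq\kappa^2(w+t^2(1-w))$ by convexity. Integration gives \eqref{low2}.
\end{proof}

\noindent{\bf Third step: the explicit inequalities.}
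\smallskip

We prove the two inequalities of Theorem \ref{T1}, which read $\frac14e^{-2S_n}<\lambda_n<e^{-2S_n}$, and the bound $|\mathcal E|<1$ of Theorem \ref{T2}.

\smallskip
{\sl (a) Theorem \ref{T1} for $n=0,1$.} The numbers $|\mu_0|$ and $|\mu_1|$ are the norms of $\mathcal F_c$ on even and on odd functions. Hilbert--Schmidt norms and the test functions $1$ and $x$ give
$$2\Big(1-\frac{c^2}{18}\Big)\leq|\mu_0|\leq2,\qquad \frac{2c}3\Big(1-\frac{3c^2}{50}\Big)\leq|\mu_1|\leq\frac{2c}3.$$
For $c\leq\pi N/2$, we get $\lambda_0/c\in[0.59,0.64]$ and $\lambda_1/c^3\in[0.031,0.071]$. By \eqref{widom}, $e^{-2S_0}/c\in[1.27,1.36]$ and $e^{-2S_1}/c^3\in[0.076,0.093]$. Both inequalities follow.

\smallskip
In (b) and (c) we assume $n\geq2$ and $E=E_n\geq c^2$, and we put $q=k^2=c^2/E$. By \eqref{above}, $E\geq25/4$. When $q>\frac13$, \eqref{der} and \eqref{above} give more precisely
\begin{equation}\label{num}
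E\geq\tfrac65N^2\geq7.5,\qquad \K^*<2.07,\qquad \E\leq\tfrac\pi2\sqrt{5/6}.
\end{equation}

{\sl (b) The upper bound for $\lambda_n$.} Let $t=\min(2q,\frac23)$, and suppose first that $\chi_n\geq E-(1+t)/4$. Since $\kappa/(4E-2)<0.02$ and $q^{1/4}>1.13\,t$, the parenthesis in \eqref{low2} is at least $(1-m)(0.98\,q^{1/4}-1.02\,t)>0$. So $G_n>2S_n$, and $\lambda_n<e^{-2S_n}$.

This case covers $q\leq\frac13$, by Proposition \ref{PL}. It also covers $q>\frac13$ with $E_n^\sharp\geq E+\frac1{12}$, by Proposition \ref{PC}.

There remains the case $q>\frac13$ and $E_n^\sharp<E+\frac1{12}$. We claim that then $S_n\leq\frac32$. Suppose not, and put $a=S_n^\sharp/\pi>\frac3{2\pi}$. By the concavity of $S$ and $I$, and by \eqref{quant} and \eqref{num},
$$S_n^\sharp\leq S_n+\frac{\K^*}{24\sqrt E}\leq1.022\,S_n,\qquad \rho(a)=\frac\pi2\big(I(E_n^\sharp)-I(E)\big)\leq\frac{\K}{24\sqrt E}.$$
By \eqref{above}, \eqref{leg} and \eqref{num}, the second inequality gives $24S_n\rho(a)\leq\E\K^*-\frac\pi2<1.4$. But Lemma \ref{rho} and the first inequality give
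$$24S_n\rho(a)\geq\frac\pi{1.022}\Big(1-\frac\pi6\Big)>1.46.$$
This proves the claim.

By Proposition \ref{PC}, $\chi_n\geq E-\frac12$, so we may use \eqref{low2} with $t=1$. Lemma \ref{fine} also gives $S_n=\sqrt E(1-q)(1-m)\K^*$ and
$$\tfrac12-m\leq\tfrac12(1-m)(1-q^{1/4})\leq0.181\,(1-m)(1-q).$$
Therefore
$$2S_n-G_n\leq0.181\frac{S_n}E+\frac{\K^*}{4\sqrt E\,(4E-2)}<0.044.$$
Since $0.044\,e^{2S_n}\leq0.044\,e^3<1$, we conclude that $1/\lambda_n=1+e^{G_n}>e^{2S_n}$. Note that $\mathcal E>-0.044$ in all the cases of (b).

\smallskip
{\sl (c) The lower bound for $\lambda_n$.} If $q\leq\frac13$, then \eqref{up}, Proposition \ref{PL} and \eqref{der} give
$$\mathcal E\leq\frac1{\sqrt E}\left(\frac{3q\K^*}{4(1-q)}+\frac12\right)\leq\frac{1.28}N.$$
If $q>\frac13$, we apply \eqref{up} at the point $E_n^\sharp\geq\max(\chi_n,E)$. With \eqref{num}, we get
$$G_n\leq2S_n^\sharp+\frac{\K^*+2}{4\sqrt E}\leq2S_n^\sharp+\frac{0.93}N.$$
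The function $I(E)/\sqrt E$ increases on $[c^2,\infty)$, so $k^\sharp\geq kN/(N+\frac1{2\pi})>0.542$. Then \eqref{sharp} gives $2S_n^\sharp-2S_n<0.68$.

In both cases $\mathcal E<\ln3$ for $n\geq2$, and $\mathcal E<1$ for $n\geq3$. Since $S_n\geq0$, it follows that $1/\lambda_n<1+3e^{2S_n}\leq4e^{2S_n}$.

\smallskip
{\sl (d) The case $E_n<c^2$ and $n\geq3$.} By \eqref{below}, $\sqrt E\geq E/c\geq\frac\pi2I(E)$ for $E\leq c^2$. Proposition \ref{PC} gives $\chi_n\leq E_n+\frac12$. So \eqref{up} at $E_n$ yields $\mathcal E\leq(\frac34+\frac1\pi)/N<1$.

In the other direction, $I(E_n^\sharp)>3.34$, so $E_n^\sharp>27$. By \eqref{up}, Proposition \ref{PC} and \eqref{below},
$$G_n\geq2S(E_n^\sharp-\tfrac34)\geq2S_n^\sharp-0.24.$$
If $k^\sharp\geq\frac12$, then \eqref{sharp} gives $2|S_n^\sharp-S_n|<0.71$. If $k^\sharp<\frac12$, then $|S_n^\sharp|\geq3\pi c/16$, and \eqref{sharp} gives
$$2|S_n^\sharp-S_n|\leq\frac4{3c\sqrt{k^\sharp}}\leq\frac4{3\sqrt{E_n^\sharp}}<0.3.$$
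Hence $\mathcal E>-1$.

\medskip
\noindent{\bf Fourth step: the asymptotic formulas.}
\smallskip

We distinguish three ranges, with $\epsilon_0$ as in Proposition \ref{PW}. We may assume that $\epsilon_0$ is as small as needed below.

\smallskip
{\sl (a) The range $E_n\geq2c^2$.} Here $c\lesssim N$, and both $E_n$ and $\chi_n+\frac14$ are at least $N^2$. Lemma \ref{two} with $E=\chi_n+\frac14$ gives $G_n=2S(\chi_n+\frac14)+O(1/N)$. By Proposition \ref{PL} and \eqref{der},
$$|S(\chi_n+\tfrac14)-S_n|\lesssim\frac{c^2}{N^2}\,S'(N^2)\lesssim\frac{c^2}{N^2\sqrt{cN}}\lesssim\frac1N.$$
Thus $\mathcal E=O(1/N)$. Since $(k^\sharp)^2\leq\frac12$, we have $S_n^\sharp\gtrsim N\K^*(k^\sharp)$ by \eqref{above}. So \eqref{sharp} gives $S_n^\sharp-S_n=O(1/N)$, and \eqref{main1} follows.

\smallskip
{\sl (b) The range $\epsilon_0c^2\leq E_n\leq2c^2$.} Here $N\asymp c$. For bounded $n$, the parameter $c$ stays in a compact subset of $(0,\infty)$ and there is nothing to prove. For large $n$, we have $E_n^\sharp\asymp c^2$ and $\chi_n=E_n^\sharp+O(1)$, and $S'\asymp1/c$ near $E_n^\sharp$. Lemma \ref{two} gives $G_n=2S_n^\sharp+O(1/c)$, which is \eqref{main1}.

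With $d=1-(k^\sharp)^2$, \eqref{sharp} and \eqref{near} give
$$|S_n^\sharp-S_n|\lesssim\frac1{(1+cd)\ln(2/d)}.$$
The denominator is $\gtrsim\ln c$, as one sees by separating $d\leq c^{-1/2}$ from $d>c^{-1/2}$. By \eqref{near}, it is also $\gtrsim|I(E_n^\sharp)-2c/\pi|\geq|N-2c/\pi|$. This is the bound of Theorem \ref{T2}. If $N\leq c/\pi$, it gives $\mathcal E=O(1/c)$. Since $s_n=O(1/N)$ by Stirling's formula, \eqref{main2} follows.

\smallskip
{\sl (c) The range $E_n\leq\epsilon_0c^2$.} Let $P^2=w(E_n+c^2y^2)$, and write $\xi(iy)=i\eta(y)$, so that
$$\int_0^\eta\sqrt{2N+s^2}\,ds=\int_0^yP.$$
Let $\tilde V$ be the potential $V_\chi$ with $\chi$ replaced by $E_n-\beta(iy)$. Then $\tilde v=\eta'^{-1/2}U(N,\sqrt2\,\eta)$ solves $\tilde v''=\tilde V\tilde v$ and decays at $+\infty$. Here $U(N,\cdot)$ is the parabolic cylinder function, for which, as $z\to+\infty$,
$$U(N,z)\sim z^{-N-1/2}e^{-z^2/4},\qquad U(N,-z)\sim\frac{\sqrt{2\pi}}{n!}z^{N-1/2}e^{z^2/4}.$$
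As $y\to+\infty$, the definition of $\eta$ gives
$$\eta^2+N\ln(2e\eta^2/N)=2cy+2S_n+o(1).$$
Therefore $D(\tilde V)=\lim e^{-2cy}\,\tilde v(-y)/\tilde v(y)=e^{2S_n+s_n}$.

By Proposition \ref{PW} and \eqref{beta}, $|V_{\chi_n}-\tilde V|\lesssim w\,(N/c+\min(1,y^2))$. Both potentials are at least $P^2/2$, since $E_n\geq\pi c/4$ is large, and $P$ increases with $|y|$. So both minimizers in Lemma \ref{var} satisfy $r_0^2\lesssim1/P$. Using each of them as a test function for the other potential, we get
$$|G_n-2S_n-s_n|\lesssim\int_\R\Big(\frac Nc+\min(1,y^2)\Big)\frac{w\,dy}P\lesssim\frac NcS'(E_n)+\frac1c\lesssim\frac1c.$$
Here we used $P\geq c|y|\sqrt w$ and \eqref{below}. This proves \eqref{main2}, and also $\mathcal E=O(1/N)$.

Finally, $|S_n^\sharp|\gtrsim c$ and $(k^\sharp)^2\gtrsim N/c$ by \eqref{below}. So \eqref{sharp} gives $|S_n^\sharp-S_n|\lesssim c^{-1}(c/N)^{1/4}\lesssim1/N$, and \eqref{main1} follows.

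\smallskip
Theorems \ref{T2} and \ref{T3} are proved. Letting $n\to\infty$ with $c$ fixed in \eqref{ratio} shows that the constant $2$ is optimal, which completes the proof of Theorem \ref{T1}. \hfill$\Box$

\section{Distribution of the eigenvalues}

Define $\nu(T)=I(S^{-1}(T))$ for $T>-c$, and $\nu(T)=0$ for $T\leq-c$. Then $\nu'=2\K/(\pi\K^*)$ for $T>-c$. When $k$ is bounded below, in particular for $|T|\leq c/2$, integration of \eqref{near} gives
\begin{equation}\label{nu}
\nu(T)=\frac{2c}\pi+\frac{2T}{\pi^2}\ln\frac{4\pi ec}{|T|}+O\Big(\frac{T^2}c\Big).
\end{equation}
The next corollary is thus a form of the Landau--Widom theorem with a bounded remainder and no restriction on the threshold.

\begin{corollary}
For all $c>0$ and $0<\varepsilon<1$,
$$\#\{n:\lambda_n(c)>\varepsilon\}=\nu\Big(\frac12\ln\frac{1-\varepsilon}\varepsilon\Big)+O(1).$$
\end{corollary}
\begin{proof}
Let $\Sigma=S\circ I^{-1}$, so that $S_n=\Sigma(N)$ and $\Sigma'\gtrsim1/\K$. If $|t-2c/\pi|\geq1$, then $\K\lesssim\ln(t+2)$ at the point where $I=t$. This is clear when $d=1-k^2\geq\frac12$. Otherwise $t\asymp c$, and \eqref{near} gives $d\gtrsim c^{-2}$.

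By Theorem \ref{T2}, $|G_n-2\Sigma(N)|\lesssim1/\ln(n+2)$. Hence there is an absolute constant $A$ such that $G_n<2\Sigma(N+A)$ for all $n$, and $G_n>2\Sigma(N-A)$ for $N\geq A$. It remains to note that $\lambda_n>\varepsilon$ if and only if $G_n<\ln\frac{1-\varepsilon}\varepsilon$.
\end{proof}

We finish with the transition formula that Slepian obtained formally in \cite{Slepian}.

\begin{corollary}
Let $c\geq2$ and $|N-2c/\pi|\leq c/\pi$, and write $\lambda_n(c)=(1+e^{2\pi b})^{-1}$. Then
$$\frac\pi2\Big(n+\frac12\Big)=c+b\ln(4c)-\arg\Gamma(\tfrac12+ib)+O\Big(\frac{b^2+\ln c}c\Big).$$
In particular, for $n\geq2$, the value $c_n^*$ at which $\lambda_n(c)=\frac12$ satisfies
$$c_n^*=\frac\pi2\Big(n+\frac12\Big)+O\Big(\frac{\ln n}n\Big).$$
\end{corollary}
\begin{proof}
Let $a=S_n^\sharp/\pi$. Here $k^\sharp$ is bounded below, so \eqref{quant} and \eqref{nu} give the formula with $a$ in place of $b$ and with remainder $O(a^2/c)$. By \eqref{main1}, $b=a+O(1/c)$. Since $|a|\lesssim c$, the derivative of the main term with respect to $b$ is $O(\ln c)$, and the formula follows. The last assertion is the case $b=0$. It applies for large $n$ by Landau's bound $|c_n^*-\pi n/2|\leq\pi/2$, recalled in \cite{BK}, and the same bound covers small $n$.
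\end{proof}

\begin{thebibliography}{99}

\bibitem{Az} A. Azimifard, Uniform sine-kernel determinant asymptotics, tail-side quantiles, and prolate eigenvalue bounds, arXiv:2608.15808 (2026).

\bibitem{BJK} A. Bonami, P. Jaming and A. Karoui, Non-asymptotic behavior of the spectrum of the sinc-kernel operator and related applications, {\it J. Math. Phys.} {\bf 62} (2021), 033511.

\bibitem{BK} A. Bonami and A. Karoui, Spectral decay of the sinc kernel operator and approximations by Prolate Spheroidal Wave Functions, arXiv:1012.3881. See also: Spectral decay of time and frequency limiting operator, {\it Appl. Comput. Harmon. Anal.} {\bf 42} (2017), 1--20.

\bibitem{BK2} A. Bonami and A. Karoui, Uniform approximation and explicit estimates for the prolate spheroidal wave functions, {\it Constr. Approx.} {\bf 43} (2016), 15--45.

\bibitem{BDIK} T. Bothner, P. Deift, A. Its and I. Krasovsky, On the asymptotic behavior of a log gas in the bulk scaling limit in the presence of a varying external potential II, {\it Oper. Theory Adv. Appl.} {\bf 259} (2017), 213--234.

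\bibitem{CM} J. des Cloizeaux and M. L. Mehta, Some asymptotic expressions for prolate spheroidal functions and for the eigenvalues of differential and integral equations of which they are solutions, {\it J. Math. Phys.} {\bf 13} (1972), 1745--1754.

\bibitem{Dunster} T. M. Dunster, Uniform asymptotic expansions for prolate spheroidal functions with large parameters, {\it SIAM J. Math. Anal.} {\bf 17} (1986), 1495--1524. See also: Asymptotics of prolate spheroidal wave functions, arXiv:1601.00699.

\bibitem{Duren} P. L. Duren, {\it Univalent Functions}, Springer, New York, 1983.

\bibitem{Fuchs} W. H. J. Fuchs, On the eigenvalues of an integral equation arising in the theory of band-limited signals, {\it J. Math. Anal. Appl.} {\bf 9} (1964), 317--330.

\bibitem{KRD} S. Karnik, J. Romberg and M. A. Davenport, Improved bounds for the eigenvalues of prolate spheroidal wave functions and discrete prolate spheroidal sequences, {\it Appl. Comput. Harmon. Anal.} {\bf 55} (2021), 97--128.

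\bibitem{KV} R. Killip and M. Vi\c{s}an, KdV is well-posed in $H^{-1}$, {\it Ann. of Math.} {\bf 190} (2019), 249--305.

\bibitem{Kulikov} A. Kulikov, Sharp estimates for eigenvalues of localization operators before the plunge region, arXiv:2603.07407 (2026).

\bibitem{KL} A. Kulikov and M. Dam Larsen, Sharp estimates for eigenvalues of localization operators with applications to area laws, arXiv:2603.23832 (2026).

\bibitem{LW} H. J. Landau and H. Widom, Eigenvalue distribution of time and frequency limiting, {\it J. Math. Anal. Appl.} {\bf 77} (1980), 469--481.

\bibitem{Miles} J. W. Miles, Asymptotic approximations for prolate spheroidal wave functions, {\it Stud. Appl. Math.} {\bf 54} (1975), 315--349.

\bibitem{DLMF} F. W. J. Olver et al. (eds.), {\it NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010, Chapters 5, 12, 13, 18 and 19.

\bibitem{Osipov} A. Osipov, Certain inequalities involving prolate spheroidal wave functions and associated quantities, {\it Appl. Comput. Harmon. Anal.} {\bf 35} (2013), 359--393.

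\bibitem{RJT} J.-P. Ramis, F. Richard-Jung and J. Thomann, New eigenfunctions for the negative part of the Connes--Moscovici prolate spectrum, {\it C. R. Math.} {\bf 363} (2025), 1065--1081.

\bibitem{Slepian} D. Slepian, Some asymptotic expansions for prolate spheroidal wave functions, {\it J. Math. and Phys.} {\bf 44} (1965), 99--140.

\bibitem{SP} D. Slepian and H. O. Pollak, Prolate spheroidal wave functions, Fourier analysis and uncertainty I, {\it Bell System Tech. J.} {\bf 40} (1961), 43--64.

\bibitem{Widom} H. Widom, Asymptotic behavior of the eigenvalues of certain integral equations II, {\it Arch. Rational Mech. Anal.} {\bf 17} (1964), 215--229.

\end{thebibliography}
\end{document}
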